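\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[The exact rate of mixing]{The Exact Rate of Mixing for Expanding on Average Diffeomorphisms of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

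\begin{document}

\begin{abstract}
DeWitt and Dolgopyat proved that random compositions $f^n_\omega$ of an expanding on average tuple of area preserving surface diffeomorphisms mix at some exponential rate. We find the exact speed. For small $\beta$, the largest time $n$ correlation of two $\beta$-H\"older functions of unit norm is almost surely $n\int\|Df^n_\omega\|^{-\beta}\,d\vol$, up to a bounded factor. This gives the optimal rate in their theorem, with or without a prescribed tail for the random constant. An analytic example shows that the restriction on $\beta$ cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Let $M$ be a closed connected Riemannian surface whose area $\vol$ has total mass one, and let $f_1,\ldots,f_m\in\Diff^2_{\vol}(M)$. Let $\mu$ be the law of a word $\omega$ whose letters are independent and uniform in $\{1,\ldots,m\}$, and put $f^n_\omega=f_{\omega_n}\circ\cdots\circ f_{\omega_1}$. The tuple is \emph{expanding on average} if for some $n_0$
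\begin{equation}\label{eq:EA}
\inf_{v\in T^1M}\E\big[\ln\|Df^{n_0}_\omega v\|\big]>0.
\end{equation}
For $\beta\in(0,1)$ we measure mixing by
\[
\Cor_n^\beta(\omega)=\sup\left\{\left|\int\phi\cdot\psi\circ f^n_\omega\,d\vol-\int\phi\,d\vol\int\psi\,d\vol\right| : \|\phi\|_{C^\beta},\|\psi\|_{C^\beta}\le1\right\}.
\]
The main theorem of DeWitt and Dolgopyat \cite[Thm.~1.1]{DD24} states that, under \eqref{eq:EA}, for each $\beta\in(0,1)$ there are $\eta,D_1>0$ and an almost surely finite $C_\omega$ such that
\begin{equation}\label{eq:DD}
\Cor_n^\beta(\omega)\le C_\omega e^{-\eta n}\quad\text{for all }n,
\end{equation}
and such that, with $p=1$,
\begin{equation}\label{eq:tail}
\mu(C_\omega\ge C)\le D_1C^{-p}\quad\text{for all }C>0.
\end{equation}
The rate $\eta$ comes out of a coupling construction and is not identified. We replace \eqref{eq:DD} by matching upper and lower bounds, in terms of
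\[
W_n^\beta(\omega)=\int_M\|D_xf^n_\omega\|^{-\beta}\,d\vol(x).
\]

\begin{thm}[Sharp Quenched Mixing]\label{thm:main}
Let $(f_1,\ldots,f_m)$ be an expanding on average tuple in $\Diff^2_{\vol}(M)$. There is $\beta_0\in(0,1)$ such that the following holds for each $\beta\in(0,\beta_0]$. There is a non-random $C$ such that for a.e.~$\omega$ and all sufficiently large $n$,
\begin{equation}\label{eq:main}
C^{-1}\,n\,W_n^\beta(\omega)\le\Cor_n^\beta(\omega)\le C\,n\,W_n^\beta(\omega).
\end{equation}
Further, for $1\le p\le\beta_0/\beta$ the limit $\Lambda_p(\beta)=-\lim\frac1n\ln\|W^\beta_n\|_{L^p(\mu)}$ exists and is positive, and there is $C'$ such that for all $n\ge1$,
\begin{equation}\label{eq:moments}
(C')^{-1}\,n\,e^{-\Lambda_p(\beta)n}\le\|\Cor_n^\beta\|_{L^p(\mu)}\le C'\,n\,e^{-\Lambda_p(\beta)n}.
\end{equation}
\end{thm}

Let $\lambda$ be the top Lyapunov exponent of $\mu\otimes\vol$, which is an ergodic measure for the skew product by \cite[Cor.~1.2]{DD24}.

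\begin{cor}[Optimal Rates]\label{cor:rates}
Let $\beta$ and $p$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item Almost surely, $-\frac1n\ln\Cor^\beta_n$ and $-\frac1n\ln W^\beta_n$ converge to the same constant $\Lambda_0(\beta)$. So \eqref{eq:DD} holds with a finite $C_\omega$ if $\eta<\Lambda_0(\beta)$, and fails if $\eta>\Lambda_0(\beta)$.
\item One can satisfy \eqref{eq:DD} and \eqref{eq:tail} together if $\eta<\Lambda_p(\beta)$, and one cannot if $\eta>\Lambda_p(\beta)$.
\item $\Lambda_p(\beta)\le\Lambda_0(\beta)\le\beta\lambda$, and $\Lambda_p(\beta)/\beta\to\lambda$ as $\beta\to0$ with $p$ fixed.
\end{enumerate}
\end{cor}

Thus, for $\beta\le\beta_0$, the supremum of the rates for which \cite[Thm.~1.1]{DD24} is true is $\Lambda_1(\beta)=\beta\lambda+o(\beta)$.

The function $W_n^\beta$ also governs each individual initial density, and here the factor $n$ disappears.

\begin{thm}[Every Density Mixes at the Same Speed]\label{thm:single}
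Let $\beta$ be as in Theorem \ref{thm:main}. For a.e.~$\omega$ and every non-zero Lipschitz function $\phi$ of zero mean, there is $C=C(\omega,\phi)$ such that for all large $n$,
\[
C^{-1}W_n^\beta(\omega)\le\sup_{\|\psi\|_{C^\beta}\le1}\left|\int\phi\cdot\psi\circ f^n_\omega\,d\vol\right|\le CW_n^\beta(\omega).
\]
\end{thm}

One would like to have \eqref{eq:main} for all $\beta\in(0,1)$. This is false, and no value of $\beta$ works for all tuples.

\begin{thm}\label{thm:counter}
For every $\beta\in(0,1)$ there are $C>0$ and an expanding on average pair of analytic area preserving diffeomorphisms of $\mathbb T^2$ such that $\Cor_n^\beta(\omega)\ge C^{-1}2^{-n}$ and $W_n^\beta(\omega)\le C4^{-n}$ for all $\omega$ and $n$.
\end{thm}

We do not determine the exact rate when $\beta>\beta_0$.

\subsection{Examples}

\begin{example}
If the $f_i$ are automorphisms of $\mathbb T^2$ satisfying \eqref{eq:EA}, and $A^n_\omega$ is the matrix of $f^n_\omega$, then $\Cor^\beta_n$ has order $n\|A^n_\omega\|^{-\beta}$ and $\Lambda_0(\beta)=\beta\lambda$. Our theorems apply equally to the non-linear, non-uniformly hyperbolic tuples collected in \cite[\S1.2]{DD24}, such as perturbations of rotations of the sphere and random standard maps.
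\end{example}

\begin{example}
Apart from the positivity of $\Lambda_p$, we use \eqref{eq:EA} only through Lemma \ref{lem:good}. The conclusion of that lemma also holds for a single area preserving $C^2$ Anosov diffeomorphism of $\mathbb T^2$, by uniform hyperbolicity and classical exponential mixing. So \eqref{eq:main} holds for these maps too.
\end{example}

\subsection{Relationship with other works}
The closest work is \cite{DD24}. Its main theorem is an input to our proof: we start from mixing at an unknown rate and upgrade it. Since then, DeWitt and Dolgopyat have proved an essential spectral gap for coexpanding on average systems in every dimension \cite{DD25a}, and have derived quenched mixing, with $p=2$ in \eqref{eq:tail}, from mixing of the two-point motion \cite{DD25b}. With Zhang, they obtained ergodicity and a spectral gap under a codimension one hyperbolicity condition \cite{DDZ}. The two-point method goes back to \cite{DKK}; see \cite{BBP} for its use in fluid mechanics. Bedrossian, Flynn and Punshon-Smith \cite{BFP} use the moment Lyapunov function, a close relative of $\Lambda_1$, to prove mean square decay in negative Sobolev spaces. These works give upper bounds on correlations. To our knowledge the optimal rate has not been found before for non-uniformly hyperbolic random maps.

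The idea that negative moments of the stretching control the decay is much older. For expanding maps they give the essential spectral radius of the transfer operator \cite{CI,GL}. Collet and Eckmann \cite{CE} study the analogous question for uniformly hyperbolic maps. In the physics literature the idea appears as the Lagrangian stretching theory of scalar decay \cite{AFOG,BF}, and Haynes and Vanneste \cite{HV} describe its competition with slow large scale modes. Theorems \ref{thm:main} and \ref{thm:counter} exhibit these two regimes.

Our analytic tool is the identity behind the div--curl lemma of Murat and Tartar \cite{Mu}. The idea of replacing stable holonomies by integration by parts along finite time contracted directions is borrowed from \cite{GE}, where it is used to prove ergodicity. The example in Theorem \ref{thm:counter} adapts the Blaschke product maps of Slipantschuk, Bandtlow and Just \cite{SBJ17,SBJ22}.

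\section{Setting and basic definitions}

\subsection{Orbits and weights}
We extend $\omega$ to a two-sided Bernoulli word. For fixed $\omega$, an \emph{orbit} is a sequence $(x_t)_{t\in\Z}$ with $x_t=f_{\omega_t}(x_{t-1})$. Each coordinate $x_t$ identifies the space of orbits with $M$, and all of these identifications induce the same measure $\vol$. We write $\int u$ and $\Cov(u,v)$ for integrals and covariances with respect to it. If $u$ is a Lipschitz function of the orbit, $d_tu$ denotes its differential as a function of $x_t$. Bounds on differentials are meant almost everywhere. For a function $g$ on $M$, $\|g\|_{\Lip}$ is the sum of $\sup|g|$ and the Lipschitz constant.

For times $a,b$ in either order, let $[a,b]$ be the set of integers between them, endpoints included. Let $f_{a,b}$ be the map $x_a\mapsto x_b$, and put
\[
A_{a,b}=D_{x_a}f_{a,b},\qquad J_{a,b}=\|A_{a,b}\|,\qquad w_{a,b}=J_{a,b}^{-\beta},\qquad W_{a,b}=\int w_{a,b}.
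\]
Since $M$ is a surface and area is preserved, $J_{a,b}=J_{b,a}\ge1$. Also $w_{a,t}w_{t,b}\le w_{a,b}$. Fix $L\ge1$ with $\|Df_i\|\le e^L$ for all $i$. We will often use that moving one endpoint by $h$ steps changes $w_{a,b}$ and $W_{a,b}$ by a factor of at most $e^{\beta Lh}$. For $a\le t\le b$ define the measure
\[
\nu_{a,t,b}=\frac{w_{a,t}\,w_{t,b}}{W_{a,t}W_{t,b}}\vol,
\]
and denote its total mass by $|\nu_{a,t,b}|$. This mass is one if $a=t$ or $b=t$. From now on we write $\Cor_n$ and $W_n=W_{0,n}$, without the superscript.

Until Section \ref{sec:mixing}, constants $C$ depend only on $M$ and the tuple. In particular they do not depend on $\beta$.

\subsection{Distortion}
The failure of multiplicativity at time $s$ is measured by
\[
\Gamma_s=\sup_{i\le s\le l}\frac{J_{i,s}J_{s,l}}{J_{i,l}}\in[1,\infty].
\]
For $s\in[a,t]$ let $\Gamma_s^{a,t}$ be the same supremum restricted to $i,l\in[a,t]$. Put
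\[
S_{a,t}=\sum_{s\in[a,t]}\Gamma_s^{a,t}J_{a,s},\qquad R_{a,t}=\frac{S_{a,t}}{J_{a,t}}.
\]
Here the order of the indices matters. From $J_{a,s}/J_{a,t}\le\Gamma_s/J_{s,t}$ we get
\begin{equation}\label{eq:R}
1\le R_{a,t}\le\sum_{s\in\Z}\Gamma_s^2/J_{s,t}.
\end{equation}
If $t'$ is one step farther from $a$ than $t$ is, on the same side, then
\begin{equation}\label{eq:Smono}
S_{a,t'}\ge S_{a,t}+J_{a,t'}.
\end{equation}

\begin{lem}\label{lem:dist}
For $i,l\in[a,t]$, the covariant derivative of $A_{i,l}$ with respect to $x_a$ has norm at most $CJ_{i,l}S_{a,t}$. Consequently,
\[
|d_a\ln J_{i,l}|+|d_a\ln S_{a,t}|+|d_a\ln R_{a,t}|\le CS_{a,t},
\]
and $1/S_{a,t}$ is a $C$-Lipschitz function of $x_a$.
\end{lem}

\begin{proof}
By the Leibniz rule, for any three times $a,i,l$ the derivative of $A_{i,l}$ with respect to $x_a$ has norm at most
\begin{equation}\label{eq:leibniz}
C\sum_{s\in[i,l]}J_{i,s}J_{s,l}J_{a,s}.
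\end{equation}
If $i,l\in[a,t]$, then $J_{i,s}J_{s,l}\le\Gamma^{a,t}_sJ_{i,l}$. This proves the first claim and the bound for $\ln J_{i,l}$. A bound on logarithmic derivatives passes to sums and maxima of positive functions, which gives the rest.
\end{proof}

\subsection{Norms}
For a Lipschitz function $u$ of the orbit, let $\|u\|_{a,t}$ be the least constant such that
\[
|u|\le\|u\|_{a,t}\,w_{a,t}\qquad\text{and}\qquad|d_au|\le\|u\|_{a,t}\,w_{a,t}S_{a,t}.
\]
Fix a Lipschitz function $\zeta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Lemma \ref{lem:dist} and the inequality $J_{a,t}\le S_{a,t}$ give, for all $T\ge1$,
\begin{equation}\label{eq:norms}
\|w_{a,t}\|_{a,t}\le C,\qquad\|u\,g(x_t)\|_{a,t}\le\|u\|_{a,t}\|g\|_{\Lip},\qquad\|u\,\zeta(R_{a,t}/T)\|_{a,t}\le C\|u\|_{a,t}.
\end{equation}
We also have $\|g(x_t)\|_{t,t}\le\|g\|_{\Lip}$ and, by \eqref{eq:Smono},
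\begin{equation}\label{eq:extend}
\|u\|_{a,t'}\le e^{\beta L|t-t'|}\|u\|_{a,t}\qquad\text{if }t\in[a,t'].
\end{equation}

\subsection{Finite time stable and unstable directions}
Define a self-adjoint operator on $T_{x_t}M$ by
\[
P_{a,t}=J_{a,t}^{-2}A_{a,t}A_{a,t}^*.
\]
Its eigenvalues are $1$ and $J_{a,t}^{-4}$. It approximates the orthogonal projection to the unstable direction if $a<t$, and to the stable direction if $a>t$.

Fix a finite atlas of smooth area preserving charts with bounded derivatives. In a chart $(y^1,y^2)$ we represent $P=P_{a,t}$ by the symmetric matrix whose columns are the vector fields $P^i=P\nabla y^i$. For two symmetric matrices put
\[
P\wedge Q=P^1\wedge Q^2-P^2\wedge Q^1=\operatorname{tr}(P\operatorname{adj}Q),
\]
where the wedge of two vectors is their determinant.

\begin{lem}\label{lem:P}
The operators $P_{a,t}$ have the following properties.
\begin{enumerate}
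\item $P_{a,t}\wedge P_{b,t}=(J_{a,b}^2+J_{a,b}^{-2})/(J_{a,t}J_{t,b})^2$.
\item If $|a-a'|=1$, then $\|P_{a',t}-P_{a,t}\|\le CJ_{a,t}^{-2}$.
\item In the variable $x_t$, $|\dv(uP^i_{a,t})|\le C\|u\|_{a,t}\,w_{a,t}R_{a,t}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathbf A,\mathbf B$ be the matrices of $A_{a,t},A_{b,t}$ in orthonormal bases at $x_a,x_b$ and the coordinate basis at $x_t$. Their determinants are $\pm1$. Hence $\operatorname{tr}(\mathbf A\mathbf A^T\operatorname{adj}(\mathbf B\mathbf B^T))$ is the squared Hilbert--Schmidt norm of $\mathbf B^{-1}\mathbf A$, which is $J_{a,b}^2+J_{a,b}^{-2}$.

(2) Let $v,v^\perp$ be an orthonormal eigenbasis of $P_{a,t}$ with $P_{a,t}v=v$, and let $v'$ be a unit vector fixed by $P_{a',t}$. Then
\[
J_{a',t}|\langle v^\perp,v'\rangle|\le\|A_{a',t}^*v^\perp\|\le e^L\|A_{a,t}^*v^\perp\|=e^L/J_{a,t}.
\]
So the lines through $v$ and $v'$ make an angle of at most $CJ_{a,t}^{-2}$. The two remaining eigenvalues are at most $CJ_{a,t}^{-4}$.

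(3) Area preserving maps preserve divergence, so we may compute at time $a$. The pullback of $P^i_{a,t}$ is $J_{a,t}^{-2}\nabla(y^i\circ f_{a,t})$, which has length at most $C/J_{a,t}$. By Lemma \ref{lem:dist}, the Laplacian of $y^i\circ f_{a,t}$ is bounded by $CJ_{a,t}S_{a,t}$, and $|d_a\ln J_{a,t}|\le CS_{a,t}$. Thus the divergence of the pullback is bounded by $CR_{a,t}$. Now apply the product rule.
\end{proof}

\section{Outline of the paper}

Smoothing $\phi$ at the variable scales $1/J_{0,k}$ decomposes $\phi(x_0)$ into pieces $u_k$ with $\|u_k\|_{0,k}$ bounded. In the same way $\psi(x_n)$ decomposes into pieces $v_l$ with $\|v_l\|_{n,l}$ bounded. The key step, Proposition \ref{prop:dec}, bounds $\Cov(u_k,v_l)$ by $e^{-\theta(l-k)}W_{0,k}W_{l,n}$, with $\theta$ independent of $\beta$. For small $\beta$ the terms with $l$ close to $k$ therefore dominate. There are about $n$ of them, each of size $W_n$, and a random choice of signs shows that they can be made to add up.

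The difficulty is that $W_{0,k}W_{l,n}$ is exponentially small in $n$, while $l-k$ may be bounded. So every error term has to be estimated relative to the measures $\nu_{a,t,b}$, and these may concentrate on sets of exponentially small area. We show that if they give little mass to small balls, then decoupling holds. Conversely, decoupling across longer time gaps shows that they give little mass to small balls. This allows a downward induction on the length of the gap.

Section \ref{sec:temp} contains the probabilistic input. In Section \ref{sec:dec} we deduce Proposition \ref{prop:dec} from a smoothing lemma, which is proved in Section \ref{sec:smooth}. The mixing theorems are proved in Section \ref{sec:mixing}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Tempered orbits}\label{sec:temp}

\subsection{Good windows}
There are $\kappa,\chi\in(0,1)$ such that for every unit vector $v$,
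\begin{equation}\label{eq:negmom}
\E\|Df^n_\omega v\|^{-\kappa}\le Ce^{-\kappa\chi n}.
\end{equation}
Indeed, by \eqref{eq:EA} and Taylor expansion in $\kappa$, the left side is uniformly less than one for $n=n_0$ and small $\kappa$, and one iterates using independence. Put $\epsilon=\chi/10$ and
\[
\Delta_j(t)=\max_{t-j\le a\le s\le b\le t+j}\ \max\left\{\ln\frac{J_{a,s}J_{s,b}}{J_{a,b}},\ \chi(b-a)-\ln J_{a,b}\right\}.
\]
We will only consider scales $j\ge j_*$, where $j_*$ is a large constant depending on the tuple. If $i,l\in[t-j,t+j]$, then \eqref{eq:leibniz} bounds the derivative of $A_{i,l}$ with respect to $x_t$ by $Cje^{3Lj}$. Therefore
\begin{equation}\label{eq:crude}
\Delta_j(t)\text{ and }P_{a,t},\ |a-t|\le j,\text{ are $e^{4Lj}$-Lipschitz functions of }x_t.
\end{equation}

\begin{defn}
Given $c>0$, a pair $(t,j)$ is \emph{good} for $\omega$ if $\vol\{\Delta_j(t)>\epsilon j-1\}\le e^{-cj}$ and, for all Lipschitz $g,g'$,
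\[
|\Cov(g(x_t),g'(x_{t+j}))|\le e^{-cj}\|g\|_{\Lip}\|g'\|_{\Lip}.
\]
\end{defn}

This property depends only on the letters $\omega_i$ with $t-j<i\le t+j$.

\begin{lem}\label{lem:good}
For all sufficiently small $c>0$, $\mu((t,j)\text{ is not good})\le Ce^{-cj}$.
\end{lem}

\begin{proof}
Apply \eqref{eq:DD} and \eqref{eq:tail} with H\"older exponent $1/2$ and $p=1$. They show that the covariance bound fails with probability at most $Ce^{-cj}$, provided $c\le\eta/2$.

For the other condition we work with $\mu\otimes\vol$. Under this measure the letters after time $s$ are independent of $x_s$ and of the earlier letters. By \eqref{eq:negmom}, the probability that $\chi(b-a)-\ln J_{a,b}>T$ is at most $Ce^{-\kappa T}$.

Next fix $a\le s\le b$. Let $v\in T_{x_s}M$ be a unit vector along the image of a most expanded direction of $A_{a,s}$, and let $\alpha_i=\|A_{s,i}v\|$ for $i\ge s$. Then $J_{a,b}\ge J_{a,s}\alpha_b$. In orthonormal frames whose first vectors follow $v$, the matrix of $A_{s,i}$ is upper triangular, with diagonal entries $\alpha_i,\pm\alpha_i^{-1}$ and some corner entry $z_i$. Multiplying by one more matrix gives $|z_{i+1}/\alpha_{i+1}-z_i/\alpha_i|\le C\alpha_i^{-2}$. Hence
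\[
\frac{J_{a,s}J_{s,b}}{J_{a,b}}\le\frac{J_{s,b}}{\alpha_b}\le C\sum_{i\ge s}\alpha_i^{-2}.
\]
By \eqref{eq:negmom}, the right side has a uniformly bounded moment of order $\kappa/2$. Summing over $a,s,b$ we obtain $\E\vol\{\Delta_j(t)>\epsilon j-1\}\le Cj^3e^{-\kappa\epsilon j/2}$. For $c\le\kappa\epsilon/5$, Markov's inequality finishes the proof.
\end{proof}

Fix such a $c\le\kappa\epsilon/5$ for the rest of the paper, and put
\[
K=\lceil6\chi/c\rceil\ge6,\qquad\gamma=\frac{c}{24LK},\qquad D=18LK.
\]

\subsection{Geometry of tempered orbits}
Let $G_j(t)$ be the set of orbits with $\Delta_q(t)\le\epsilon q$ for all $q\ge j$.

\begin{lem}\label{lem:geom}
On $G_j(t)$ we have, for all $a\in\Z$,
\[
\Gamma_t\le e^{\chi j},\qquad R_{a,t}\le e^{\chi j},\qquad\|P_{a,t}-P_{a',t}\|\le e^{-\chi j},
\]
where $a'$ is the point of $[t-j,t+j]$ nearest to $a$.
\end{lem}

\begin{proof}
Fix a time $s$ and let $h=\max\{j,|s-t|\}$. For $q\ge h$ the times $s\pm q$ lie in $[t-2q,t+2q]$, so $J_{s\pm q,s}\ge e^{(\chi-2\epsilon)q}$. Summing Lemma \ref{lem:P}(2) over $q\ge h$ gives
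\[
\|P_{a,s}-P_{a',s}\|\le Ce^{-2(\chi-2\epsilon)h}\le e^{-\chi h},
\]
where now $a'$ is the point of $[s-h,s+h]$ nearest to $a$. For $s=t$ this is the third claim.

Let $a\le s\le b$. By Lemma \ref{lem:P}(1) and $\Delta_{2h}(t)\le2\epsilon h$, we have $P_{a',s}\wedge P_{b',s}\ge e^{-4\epsilon h}$. Since $4\epsilon<\chi$, it follows that $P_{a,s}\wedge P_{b,s}\ge e^{-4\epsilon h}/2$. Using Lemma \ref{lem:P}(1) again, we find $\Gamma_s\le2e^{2\epsilon h}$. This contains the first claim. Finally, $J_{s,t}\ge e^{\chi|s-t|-\epsilon h}$, so \eqref{eq:R} gives
\[
R_{a,t}\le4\sum_se^{5\epsilon(j+|s-t|)-\chi|s-t|}\le Ce^{\chi j/2}\le e^{\chi j}.\qedhere
\]
\end{proof}

\begin{defn}
A triple $a\le t\le b$ is \emph{$j$-regular} if $(t,q)$ is good for all $q\ge j$, and each of the three measures $\nu=\nu_{a,t,b},\ \nu_{a,t,t},\ \nu_{t,t,b}$ satisfies
\begin{equation}\label{eq:frost}
\nu\{x_t\in B\}\le\rho^{2-\gamma}\qquad\text{for every ball $B$ of radius }\rho\le e^{-j}.
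\end{equation}
\end{defn}

A $j$-regular triple is $j'$-regular for all $j'\ge j$.

\begin{lem}\label{lem:bad}
If $(a,t,b)$ is $j$-regular, then each of these three measures satisfies $\nu(G_j(t)^c)\le e^{-cj/2}$.
\end{lem}

\begin{proof}
Let $q\ge j$ and $\rho=e^{-4Lq}$. In the variable $x_t$, take a maximal $\rho$-separated subset of $\{\Delta_q(t)>\epsilon q\}$. By \eqref{eq:crude}, the disjoint balls of radius $\rho/2$ around its points lie in $\{\Delta_q(t)>\epsilon q-1\}$. So it has at most $Ce^{-cq}\rho^{-2}$ points. By \eqref{eq:frost},
\[
\nu\{\Delta_q(t)>\epsilon q\}\le Ce^{-cq}\rho^{-\gamma}\le Ce^{-3cq/4}.
\]
Sum over $q\ge j$.
\end{proof}

\section{Decoupling}\label{sec:dec}

\subsection{Main decoupling proposition}
Set
\[
\delta'=\frac{c}{8D},\qquad\delta=\frac{c\,\delta'}{8D},\qquad\theta=\frac{c\,\delta}{12},\qquad\beta_0=\frac{\gamma\theta}{48L}.
\]
Let $\mathcal E(t,h)$ be the event that all pairs $(s,j)$ with $|s-t|\le h$ and $\delta h\le j\le h$ are good. It depends only on the letters $\omega_i$ with $t-2h<i\le t+2h$. By Lemma \ref{lem:good},
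\begin{equation}\label{eq:Etail}
\mu(\mathcal E(t,h)^c)\le Ce^{-\theta h}.
\end{equation}
Let $N_*\ge j_*/\delta$ be a large integer depending only on the tuple, and define
\[
N_t(\omega)=\min\{N\ge N_*:\mathcal E(t,h)\text{ holds for all }h\ge N\}.
\]
The sequence $N_t$ is stationary and ergodic, it does not depend on $\beta$, and $\mu(N_t>N)\le Ce^{-\theta N}$. If $h\ge N_t$, then $(s,j)$ is good whenever $|s-t|\le h$ and $j\ge\delta h$. For $j>h$ this follows from $\mathcal E(t,j)$.

\begin{prop}[Decoupling]\label{prop:dec}
Suppose that $\beta\le\beta_0$ and $N_t<\infty$.
\begin{enumerate}
\item Let $h\ge N_t$ and $a\le k<l\le b$, with $k,l\in[t-h,t+h]$ and $l-k\ge h/2$. Then for all Lipschitz $u,v$,
\begin{equation}\label{eq:dec}
|\Cov(u,v)|\le e^{-\theta h}\,W_{a,k}W_{l,b}\,\|u\|_{a,k}\|v\|_{b,l}.
\end{equation}
\item Every triple $a\le t\le b$ is $N_t$-regular.
\end{enumerate}
\end{prop}

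\subsection{Statement of the smoothing lemma}
The next lemma says that a function adapted to the past, when tested against functions adapted to the future, may be replaced by a Lipschitz function of the present.

\begin{lem}[Smoothing Lemma]\label{lem:smooth}
Let $(a,t,b)$ be $j$-regular. For every Lipschitz $u$ there is a function $g$ on $M$ such that
\[
\int g=\int u,\qquad\|g\|_{\Lip}\le Ce^{Dj}W_{a,t}\|u\|_{a,t},
\]
and, for all Lipschitz $v$,
\[
\left|\int\big(u-g(x_t)\big)v\right|\le Ce^{-cj/4}\,W_{a,t}W_{t,b}\,\|u\|_{a,t}\|v\|_{b,t}.
\]
The same holds with the roles of $a$ and $b$ exchanged.
\end{lem}

\subsection{Proof of the main decoupling proposition}
We may take $t=0$. Fix $n$ and consider only $a,b\in[-n,n]$; no constant will depend on $n$. For $h>4n$ statement (1) is then vacuous. We argue by downward induction: let $h\ge N_0$, and assume (1) for all $h'\ge2h$.

\medskip\noindent\textbf{Step 1.} (Small balls) We claim that every triple $a\le s\le b$ with $|s|\le h$ is $\lceil\delta h\rceil$-regular. It suffices to prove \eqref{eq:frost} for $\nu_{a,s,b}$, since $a=s$ and $b=s$ are allowed.

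Let $B$ have radius $\rho\le e^{-\delta h}$. Choose $g\ge1_B$ with $\int g\le C\rho^2$ and $\|g\|_{\Lip}\le C/\rho$. Put $h'=\lceil3\theta^{-1}\ln(1/\rho)\rceil$, so that $h'\ge2h$ and $e^{-\theta h'}\le\rho^3$. For $u\ge0$ with $\|u\|_{a,s}\le C/\rho$ we have
\begin{equation}\label{eq:half}
\int u\,w_{s,b}\le e^{4\beta Lh'}W_{s,b}\left(\int u+C\rho^2W_{a,s}\right).
\end{equation}
Indeed, if $b\le h'$, then $w_{s,b}\le1\le e^{2\beta Lh'}W_{s,b}$. If $b>h'$, then $w_{s,b}$ and $w_{h',b}$ agree up to a factor $e^{2\beta Lh'}$, and we apply \eqref{eq:dec} at scale $h'$ with $k=s$, $l=h'$ and $v=w_{h',b}$.

The same argument with time reversed, applied to $g(x_s)$ with the norm $\|\cdot\|_{s,s}$, gives
\[
\int w_{a,s}\,g(x_s)\le Ce^{4\beta Lh'}\rho^2W_{a,s}.
\]
By \eqref{eq:norms} we may take $u=w_{a,s}\,g(x_s)$ in \eqref{eq:half}. This yields
\[
\nu_{a,s,b}\{x_s\in B\}\le Ce^{8\beta Lh'}\rho^2\le C\rho^{2-24\beta L/\theta}\le C\rho^{2-\gamma/2}.
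\]
Since $\rho\le e^{-\delta N_*}$, this is at most $\rho^{2-\gamma}$ when $N_*$ is large. The claim follows.

\medskip\noindent\textbf{Step 2.} (Decoupling at scale $h$) Let $a,k,l,b$ be as in (1), let $\|u\|_{a,k}=\|v\|_{b,l}=1$, and write $\mathcal W=W_{a,k}W_{l,b}$. Note that $l-k\le2h$.

By Step 1 we can apply Lemma \ref{lem:smooth} to $u$ and the triple $(a,k,b)$, with $j=\lceil\delta h\rceil$. Using \eqref{eq:extend} to bound $\|v\|_{b,k}$, we get $g$ with $\|g\|_{\Lip}\le Ce^{D\delta h}W_{a,k}$ and
\[
|\Cov(u,v)-\Cov(g(x_k),v)|\le Ce^{(4\beta L-c\delta/4)h}\,\mathcal W.
\]
Next apply the lemma to $v$ and the triple $(k,l,b)$, with $j=\lceil\delta'h\rceil$. We have $W_{k,l}\le1$ and $\|g(x_k)\|_{k,l}\le e^{2\beta Lh}\|g\|_{\Lip}$. So we get $g'$ with $\|g'\|_{\Lip}\le Ce^{D\delta'h}W_{l,b}$ and
\[
|\Cov(g(x_k),v)-\Cov(g(x_k),g'(x_l))|\le Ce^{(2\beta L+D\delta-c\delta'/4)h}\,\mathcal W=Ce^{(2\beta L-c\delta'/8)h}\,\mathcal W.
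\]
Finally, the pair $(k,l-k)$ is good, so
\[
|\Cov(g(x_k),g'(x_l))|\le Ce^{(D\delta+D\delta'-c/2)h}\,\mathcal W\le Ce^{-ch/4}\,\mathcal W.
\]
Each of $c\delta/4$, $c\delta'/8$ and $c/4$ is at least $3\theta$, while $4\beta L\le\theta$. Thus $|\Cov(u,v)|\le Ce^{-2\theta h}\mathcal W$, which is at most $e^{-\theta h}\mathcal W$ when $N_*$ is large.

This closes the induction. As $n$ was arbitrary, (1) holds. Statement (2) is Step 1 with $h=N_0$ and $s=0$. \qed

\subsection{Almost multiplicativity}
From now on $\beta\le\beta_0$.

\begin{cor}\label{cor:mult}
For all $a\le t\le b$,
\[
\tfrac12e^{-2\beta LN_t}\le|\nu_{a,t,b}|\le\frac{W_{a,b}}{W_{a,t}W_{t,b}}\le Ce^{3\beta LN_t}.
\]
\end{cor}

\begin{proof}
Let $h=N_t$ and $\nu=\nu_{a,t,b}$. If $b\ge t+h$, then \eqref{eq:dec} and \eqref{eq:norms} show that $\int w_{a,t}w_{t+h,b}$ is within a factor $2$ of $W_{a,t}W_{t+h,b}$, as $N_*$ is large. Hence $|\nu|$ is within a factor $2e^{2\beta Lh}$ of $1$. If $b<t+h$, the same holds because $e^{-\beta Lh}\le w_{t,b}\le1$. Now use $w_{a,t}w_{t,b}\le w_{a,b}\le\Gamma_t^\beta w_{a,t}w_{t,b}$. By Lemmas \ref{lem:geom} and \ref{lem:bad}, and since $\beta\chi\le c/4$,
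\[
\int\Gamma_t^\beta\,d\nu\le e^{\beta\chi h}|\nu|+\sum_{j\ge h}e^{\beta\chi(j+1)}e^{-cj/2}\le Ce^{3\beta Lh}.\qedhere
\]
\end{proof}

\section{Proof of the Smoothing Lemma}\label{sec:smooth}

For compactly supported Lipschitz vector fields $X,Y$ on $\R^2$ and $z\in\R^2$,
\begin{equation}\label{eq:divcurl}
\int(\partial_zX)\wedge Y=\int(\dv X)\,z\wedge Y+\int(\dv Y)\,z\wedge X.
\end{equation}
To check this take $z=(1,0)$. The left integrand is $(\dv X-\partial_2X_2)Y_2-(\partial_1X_2)Y_1$, and integration by parts turns it into $(\dv X)Y_2+X_2\dv Y$. We will write $uv$, up to a small error, as a wedge product of fields with controlled divergence. Then \eqref{eq:divcurl} lets us translate one factor. The argument is symmetric in $a$ and $b$.

\medskip\noindent\textbf{Step 1.} (Definition of $g$) Normalize so that $\|u\|_{a,t}=\|v\|_{b,t}=1$, and view everything as a function of $x_t$. Write $w^-=w_{a,t}$ and $w^+=w_{t,b}$, and let $W^\pm$ be their integrals. By \eqref{eq:norms} and a fixed partition of unity, we may assume that $u$ is supported in a fixed compact subset of a chart. Put
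\[
q=Kj,\qquad r=e^{-6Lq},\qquad g=\tau_r*u,
\]
where $\tau_\rho(z)=\rho^{-2}\tau(z/\rho)$ and $\tau$ is a smooth probability density supported in the unit disc. Then $\int g=\int u$ and $\|g\|_{\Lip}\le Cr^{-3}W^-=Ce^{Dj}W^-$. Multiplying $v$ by a fixed cutoff equal to one near the supports of $u$ and $g$, we may assume that $v$ is also compactly supported in the chart.

For $0<\rho\le r$ consider the measure
\[
d\pi_\rho(y,x)=\frac{\tau_\rho(x-y)\,w^-(y)\,w^+(x)}{W^-W^+}\,dy\,dx
\]
on pairs of points in the chart. Let $\pi_0$ be $\nu_{a,t,b}$, placed on the diagonal. By \eqref{eq:frost}, $\tau_\rho*w^\pm\le C\rho^{-\gamma}W^\pm$. Hence for $\rho>0$,
\begin{equation}\label{eq:marg}
\text{the marginals of $\pi_\rho$ are at most }C\rho^{-\gamma}\nu_{a,t,t}\text{ and }C\rho^{-\gamma}\nu_{t,t,b}.
\end{equation}
Covering $M$ by balls of radius $r$ shows that $|\pi_0|\le Cr^{-\gamma}$.

\medskip\noindent\textbf{Step 2.} (The fields) Let $P=P_{a,t}$ and $Q=P_{b,t}$. Let $P'=P_{a',t}$ and $Q'=P_{b',t}$, where $a',b'$ are the points of $[t-q,t+q]$ nearest to $a,b$. Put
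\[
H=\frac1{\max\{P'\wedge Q',\,e^{-2\chi j}\}},\qquad\zeta^-=\zeta(e^{-\chi q}R_{a,t}),\qquad\zeta^+=\zeta(e^{-\chi q}R_{b,t}),
\]
and define matrix fields
\[
X=u\,\zeta^-P,\qquad Y=v\,\zeta^+HQ.
\]
We have $H\le e^{2\chi j}$, and by \eqref{eq:crude} the Lipschitz constant of $H$ is at most $Ce^{4\chi j+4Lq}$. By \eqref{eq:norms} and Lemma \ref{lem:P}(3), the columns of $X$ and $Y$ satisfy
\begin{equation}\label{eq:XY}
\begin{aligned}
|X^i|&\le Cw^-,&|\dv X^i|&\le Ce^{\chi q}w^-,\\
|Y^i|&\le Ce^{2\chi j}w^+,\qquad&|\dv Y^i|&\le Ce^{5Lq}w^+.
\end{aligned}
\end{equation}
Set
\[
I(\rho)=\iint\tau_\rho(x-y)\,u(y)v(x)\,dy\,dx,\qquad\tilde I(\rho)=\iint\tau_\rho(x-y)\,X(y)\wedge Y(x)\,dy\,dx,
\]
with $I(0)=\int uv$ and $\tilde I(0)=\int X\wedge Y$. We have to bound $I(r)-I(0)$.

\medskip\noindent\textbf{Step 3.} (Comparison of $I$ and $\tilde I$) We have $X(y)\wedge Y(x)=u(y)v(x)\Phi(y,x)$, where
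\[
\Phi(y,x)=\zeta^-(y)\,\zeta^+(x)\,H(x)\,P(y)\wedge Q(x).
\]
The bound $|\Phi|\le Ce^{2\chi j}$ always holds. Suppose that $|x-y|\le r$ and $x,y\in G_q(t)$. By Lemma \ref{lem:geom} both cutoffs equal one, and by that lemma and \eqref{eq:crude},
\[
\Phi(y,x)=H(x)\,(P'\wedge Q')(x)+O(e^{2\chi j-\chi q}).
\]
The main term lies in $[0,1]$. It equals $1$ if $x\in G_j(t)$, because there $P'\wedge Q'\ge\Gamma_t^{-2}\ge e^{-2\chi j}$. So for $|x-y|\le r$,
\[
|1-\Phi(y,x)|\le Ce^{2\chi j-\chi q}+1_{G_j(t)^c}(x)+Ce^{2\chi j}\big(1_{G_q(t)^c}(x)+1_{G_q(t)^c}(y)\big).
\]
Integrate this against $\pi_0$ and against $\pi_r$, using \eqref{eq:marg} and Lemma \ref{lem:bad} at the scales $j$ and $q$. We have $cq/2\ge3\chi j$ and $r^{-\gamma}=e^{cj/4}$. Hence for $\rho\in\{0,r\}$,
\[
\frac{|I(\rho)-\tilde I(\rho)|}{W^-W^+}\le Cr^{-\gamma}\big(e^{2\chi j-\chi q}+e^{-cj/2}+e^{2\chi j-cq/2}\big)\le Ce^{-cj/4}.
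\]

\medskip\noindent\textbf{Step 4.} (Translation) Recall that $X\wedge Y=X^1\wedge Y^2-X^2\wedge Y^1$. For $|z|\le r$ and $0\le s\le1$, \eqref{eq:divcurl} and \eqref{eq:XY} give
\[
\left|\frac{d}{ds}\int X(x-sz)\wedge Y(x)\,dx\right|\le Cre^{5Lq}\int w^-(x-sz)\,w^+(x)\,dx.
\]
Integrate in $s$ and average over $z$ with density $\tau_r$. By \eqref{eq:marg},
\[
\frac{|\tilde I(r)-\tilde I(0)|}{W^-W^+}\le Cre^{5Lq}\int_0^1|\pi_{sr}|\,ds\le Ce^{-Lq}r^{-\gamma}\le Ce^{-cj/4}.
\]
Together with Step 3 this proves the lemma. \qed

\section{Mixing theorems}\label{sec:mixing}

In this section constants may depend on $\beta$ unless we say otherwise. Put $\Theta_k=N_ke^{3\beta LN_k}$. This is a stationary ergodic sequence, and it is integrable because $3\beta L<\theta$.

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
For a.e.~$\omega$, all $0\le k\le n$, all Lipschitz $u$ and all $\psi\in C^\beta(M)$,
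\begin{equation}\label{eq:onesided}
|\Cov(u,\psi(x_n))|\le C\,\Theta_kW_n\|u\|_{0,k}\|\psi\|_{C^\beta}.
\end{equation}
Moreover, $\Cor_n\le CW_n\sum_{k=0}^n\Theta_k$.
\end{prop}

\begin{proof}
Let $\|\psi\|_{C^\beta}=\|u\|_{0,k}=1$. Mollification in charts gives a smooth family $\psi_\rho$, $0<\rho\le1$, with
\[
|\psi_\rho-\psi|\le C\rho^\beta,\qquad|d\psi_\rho|+|\partial_\rho\psi_\rho|\le C\rho^{\beta-1}.
\]
For $0\le l\le n$ let $\psi^l$ be $\psi_\rho(x_n)$ evaluated at $\rho=1/J_{l,n}$. Then $|\psi(x_n)-\psi^l|\le Cw_{l,n}$, and $|d_n\psi^l|\le Cw_{l,n}S_{n,l}$ by Lemma \ref{lem:dist}. Put $\psi^{n+1}=0$ and $v_l=\psi^l-\psi^{l+1}$. By \eqref{eq:Smono}, $\|v_l\|_{n,l}\le C$. We have
\[
\psi(x_n)=\big(\psi(x_n)-\psi^k\big)+\sum_{l=k}^nv_l.
\]
The first term, and each $v_l$ with $l<k+N_k$, is bounded in absolute value by $Ce^{\beta LN_k}w_{k,n}$. By Corollary \ref{cor:mult}, the covariance of $u$ with such a term is bounded by
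\[
Ce^{\beta LN_k}\left(\int w_{0,k}w_{k,n}+W_{0,k}W_{k,n}\right)\le Ce^{3\beta LN_k}W_n.
\]
For $l=k+h$ with $h\ge N_k$, Proposition \ref{prop:dec} with $t=k$ and Corollary \ref{cor:mult} give
\[
|\Cov(u,v_l)|\le Ce^{-\theta h}W_{0,k}W_{l,n}\le Ce^{(\beta L-\theta)h}e^{2\beta LN_k}W_n.
\]
Summing over $l$ proves \eqref{eq:onesided}.

If $\|\phi\|_{C^\beta}\le1$, the same construction at the scales $1/J_{0,k}$ writes $\phi(x_0)$ as $\sum_{k=0}^nu_k$, with $\|u_k\|_{0,k}\le C$, plus a remainder bounded by $Cw_{0,n}$. The remainder contributes at most $CW_n$ to the covariance, and \eqref{eq:onesided} applies to each $u_k$.
\end{proof}

\subsection{The lower bound}
We first show that pieces of bounded distortion can be reassembled into a H\"older function, with no loss in $n$.

\begin{lem}\label{lem:assemble}
Suppose that for $0\le k\le n$ we have $\|u_k\|_{0,k}\le1$, and $u_k=0$ wherever $R_{0,k}>T$. Then $\sum_ku_k$, as a function of $x_0$, has $C^\beta$ norm at most $C(T,\beta)$. The same holds with $\|\cdot\|_{n,k}$, $R_{n,k}$ and $x_n$ in place of $\|\cdot\|_{0,k}$, $R_{0,k}$ and $x_0$.
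\end{lem}

\begin{proof}
Write $S_k=S_{0,k}$, and call $k$ \emph{active} at a point if $R_{0,k}\le T$ there. If $k$ is not active, then $u_k$ vanishes near the point. If $k$ is active, then $|u_k|\le T^\beta S_k^{-\beta}$ and $|d_0u_k|\le T^\beta S_k^{1-\beta}$, and for $k\ge1$ we have $S_k\ge(1+1/T)S_{k-1}$ by \eqref{eq:Smono}. So the numbers $S_k$ with $k$ active grow geometrically. It follows that for every $s>0$, pointwise,
\[
\sum_{k:\,S_k\ge s}|u_k|\le Cs^{-\beta},\qquad\sum_{k:\,S_k\le s}|d_0u_k|\le Cs^{1-\beta}.
\]
Taking $s=1$ bounds the supremum norm.

Let $x,y$ be at distance $\rho>0$, and let $C_1$ be the Lipschitz constant for the functions $1/S_k$ given by Lemma \ref{lem:dist}. If $1/S_k(x)\le3C_1\rho$, then $S_k\ge(4C_1\rho)^{-1}$ at both $x$ and $y$. These indices contribute at most $C\rho^\beta$ at each of the two points. For the other indices, $S_k\le(C_1\rho)^{-1}$ on the ball of radius $2\rho$ about $x$. So the sum of the corresponding $u_k$ is $C\rho^{\beta-1}$-Lipschitz along the geodesic from $x$ to $y$.
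\end{proof}

\begin{prop}\label{prop:lower}
For each $N\ge N_*$ there is $c_N>0$ such that for all $\omega$ and $n$,
\[
\Cor_n\ge c_N\,W_n\cdot\#\{0\le k\le n:N_k\le N\}.
\]
\end{prop}

\begin{proof}
Below, $k$ ranges over the times in $[0,n]$ with $N_k\le N$. For these the triple $(0,k,n)$ is $N$-regular, and $|\nu_{0,k,n}|\ge b_0:=e^{-2LN}/2$ by Corollary \ref{cor:mult}. Choose $j\ge N$ with $e^{-cj/2}\le b_0/2$, and put
\begin{equation}\label{eq:UV}
U_k=\zeta(e^{-\chi j}R_{0,k})\,w_{0,k},\qquad V_k=\zeta(e^{-\chi j}R_{n,k})\,w_{k,n}.
\end{equation}
By Lemmas \ref{lem:geom} and \ref{lem:bad}, $\int U_kV_k\ge\frac{b_0}2W_{0,k}W_{k,n}$.

For $\rho\le e^{-N}$ choose finitely many smooth functions $\xi_\alpha\ge0$ on $M$ with $\sum_\alpha\xi_\alpha^2=1$, supported in balls of radius $\rho$, with overlap bounded independently of $\rho$. By \eqref{eq:frost},
\[
\sum_\alpha\int U_k\,\xi_\alpha(x_k)\int V_k\,\xi_\alpha(x_k)\le C\rho^{2-\gamma}W_{0,k}W_{k,n}.
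\]
Fix $\rho=\rho(N)$ so that $C\rho^{2-\gamma}\le b_0/4$. Using Corollary \ref{cor:mult} once more, we obtain $c_N'>0$ with
\begin{equation}\label{eq:onek}
\sum_\alpha\Cov\big(U_k\,\xi_\alpha(x_k),\,V_k\,\xi_\alpha(x_k)\big)\ge\tfrac{b_0}4W_{0,k}W_{k,n}\ge c_N'W_n.
\end{equation}
Given signs $\sigma_{k,\alpha}=\pm1$, define functions $\phi,\psi$ on $M$ by
\[
\phi(x_0)=\sum_{k,\alpha}\sigma_{k,\alpha}U_k\,\xi_\alpha(x_k),\qquad\psi(x_n)=\sum_{k,\alpha}\sigma_{k,\alpha}V_k\,\xi_\alpha(x_k).
\]
By \eqref{eq:norms} and Lemma \ref{lem:assemble}, their $C^\beta$ norms are bounded in terms of $N$ and $\beta$. The average of $\Cov(\phi(x_0),\psi(x_n))$ over all choices of signs is the sum over $k$ of the left side of \eqref{eq:onek}. Some choice of signs does at least as well as the average.
\end{proof}

\subsection{Moments}
Let $1\le p\le\beta_0/\beta$ and $Z_n=\E W_n^p$. Let $\mu_n$ be the probability measure with density $W_n^p/Z_n$ with respect to $\mu$.

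\begin{lem}\label{lem:moments}
There is $C_p$, independent of $\beta$, such that for all $0\le k\le n$,
\[
C_p^{-1}\le\frac{Z_n}{Z_kZ_{n-k}}\le C_p,\qquad\int\Theta_k^p\,d\mu_n\le C_p.
\]
\end{lem}

\begin{proof}
Since $W_{0,k}$ and $W_{k,n}$ are independent, $(W_{0,k}W_{k,n})^p/(Z_kZ_{n-k})$ is the density of a probability measure $\tilde\mu$. Given $h$, let $k^-=\max\{k-2h,0\}$ and $k^+=\min\{k+2h,n\}$. The variable $(W_{0,k^-}W_{k^+,n})^p$ is independent of $\mathcal E(k,h)$, and it is within a factor $e^{4\beta pLh}$ of $(W_{0,k}W_{k,n})^p$. As $\beta pL\le\theta/48$, \eqref{eq:Etail} gives
\[
\tilde\mu(\mathcal E(k,h)^c)\le e^{8\beta pLh}\mu(\mathcal E(k,h)^c)\le Ce^{-\theta h/2}.
\]
Thus $\tilde\mu(N_k>N)\le Ce^{-\theta N/2}$. Let $F=(W_n/(W_{0,k}W_{k,n}))^p$. By Corollary \ref{cor:mult},
\[
2^{-p}e^{-\theta N_k/24}\le F\le F\Theta_k^p\le C^pN_k^pe^{\theta N_k/8}.
\]
Hence $\int F\,d\tilde\mu$ and $\int F\Theta_k^p\,d\tilde\mu$ are bounded above and below by positive constants depending only on $p$ and the tuple. The first integral equals $Z_n/(Z_kZ_{n-k})$, and the ratio of the second to the first equals $\int\Theta_k^p\,d\mu_n$.
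\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $N$ with $\mu(N_0\le N)>1/2$. By the Birkhoff ergodic theorem, for a.e.~$\omega$ and all large $n$ we have $\sum_{k\le n}\Theta_k\le2n\E\Theta_0$, and $N_k\le N$ for at least $n/2$ values of $k\in[0,n]$. So \eqref{eq:main} follows from Propositions \ref{prop:upper} and \ref{prop:lower}.

By Lemma \ref{lem:moments}, $\ln(C_pZ_n)$ is subadditive and $\ln(Z_n/C_p)$ is superadditive. Hence $\Lambda_p(\beta)$ exists and
\begin{equation}\label{eq:fekete}
|\ln Z_n+p\Lambda_p(\beta)n|\le\ln C_p.
\end{equation}
Since $\beta p\le\beta_0\le\kappa$, Jensen's inequality and \eqref{eq:negmom} give $Z_n\le\E\int J_{0,n}^{-\beta p}\le Ce^{-\beta p\chi n}$. So $\Lambda_p(\beta)>0$.

Proposition \ref{prop:upper} and Lemma \ref{lem:moments} give
\[
\|\Cor_n\|_{L^p(\mu)}\le C\sum_{k=0}^n\|\Theta_kW_n\|_{L^p(\mu)}\le CnZ_n^{1/p}.
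\]
For the reverse bound, Lemma \ref{lem:moments} and Markov's inequality provide $N$ with $\mu_n(N_k\le N)\ge1/2$ for all $k\le n$. By Proposition \ref{prop:lower} and Jensen's inequality,
\[
\E\Cor_n^p\ge c_N^pZ_n\int\big(\#\{0\le k\le n:N_k\le N\}\big)^p\,d\mu_n\ge c_N^pZ_n(n/2)^p.
\]
With \eqref{eq:fekete} this proves \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
(1) By Corollary \ref{cor:mult}, the stationary family $\ln W_{a,b}+\ln C+3\beta LN_b$, $a<b$, is subadditive. Also $N_n/n\to0$ almost surely. So by Kingman's theorem $-\frac1n\ln W_n$ converges almost surely to a constant. Now apply \eqref{eq:main}.

(2) If $\eta<\Lambda_p(\beta)$, let $C_\omega=\sup_ne^{\eta n}\Cor_n$. Then $\E C_\omega^p\le\sum_ne^{p\eta n}\E\Cor_n^p$, which is finite by \eqref{eq:moments}, and \eqref{eq:tail} follows. Conversely, suppose that \eqref{eq:DD} and \eqref{eq:tail} hold. Since $\Cor_n\le2$,
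\[
\E\Cor_n^p\le e^{-p\eta n}\,\E\min\{C_\omega,2e^{\eta n}\}^p\le Cne^{-p\eta n}.
\]
By \eqref{eq:moments}, this forces $\eta\le\Lambda_p(\beta)$.

(3) As $\frac1n\ln W_n$ is bounded, $\Lambda_0(\beta)=-\lim\frac1n\E\ln W_n$. Both inequalities then follow from Jensen's inequality. For the limit, fix $s>0$ and let $n=\lfloor s/\beta\rfloor$. As $\beta\to0$, $\beta\ln J_{0,n}\to s\lambda$ almost everywhere, so $Z_n\to e^{-ps\lambda}$ by bounded convergence. The constant in \eqref{eq:fekete} does not depend on $\beta$, so
\[
\liminf_{\beta\to0}\frac{\Lambda_p(\beta)}\beta\ge\lambda-\frac{\ln C_p}{ps}.
\]
Let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
The upper bound is \eqref{eq:onesided} with $k=0$ and $u=\phi(x_0)$.

For the lower bound, apply \eqref{eq:dec} with $a=k=t=0$, $l=h$, $b=n$, $u=\phi(x_0)^2$ and $v=w_{h,n}$. If $h\ge N_0$ is large enough in terms of $\phi$, we get for all $n\ge h$
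\[
\int\phi(x_0)^2\,w_{0,n}\ge b_1W_n,\qquad\text{where }b_1=\tfrac12e^{-2\beta Lh}\int\phi^2>0.
\]
Choose $j\ge N_0$ with $e^{-cj/2}\sup\phi^2\le b_1/2$. Define $V_0$ by \eqref{eq:UV}, and define $\psi$ by $\psi(x_n)=V_0\,\phi(x_0)$. By \eqref{eq:norms} and Lemma \ref{lem:assemble}, $\|\psi\|_{C^\beta}$ is bounded independently of $n$. By Lemmas \ref{lem:geom} and \ref{lem:bad},
\[
\int\phi\cdot\psi\circ f^n_\omega\,d\vol=\int\phi(x_0)^2\,V_0\ge\tfrac{b_1}2W_n.\qedhere
\]
\end{proof}

\section{The restriction on the H\"older exponent}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
View $\mathbb T^2$ as $\{|z|=|w|=1\}\subset\mathbb C^2$. Let $B(z)=(z+\frac12)/(1+\frac z2)$. This map preserves the unit circle, and its angular derivative there lies in $[1/3,3]$. Choose an integer $N$ with $(N/3)^\beta\ge4$, and put
\[
g_1(z,w)=(zB(w^N),w),\qquad g_2(z,w)=(z,wB(z^N)),\qquad f_1=g_2\circ g_1,\qquad f_2=g_1\circ g_2.
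\]
In angular coordinates,
\[
Dg_1=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad Dg_2=\begin{pmatrix}1&0\\s'&1\end{pmatrix},\qquad s,s'\ge N/3.
\]
So $f_1$ and $f_2$ are analytic area preserving diffeomorphisms. Their derivatives are positive matrices with column sums at least $N/3$. Hence they preserve the cone $\mathcal C=\{v_1v_2\ge0\}$ and multiply the $\ell^1$ norm of its vectors by at least $N/3$. This gives $W^\beta_n\le C4^{-n}$.

If $|v_2|\ge|v_1|$, then $Dg_1v\in\mathcal C$, and so $Df_1v\in\mathcal C$. Otherwise $Df_2v\in\mathcal C$. Thus any vector enters $\mathcal C$ after a random time of mean at most $2$. It follows that $\E\ln\|Df^n_\omega v\|\ge n\ln(N/3)-C$ for all unit vectors $v$, so the pair is expanding on average.

Finally, each $f_i$ extends to a holomorphic map of the closed bidisc into itself which fixes the origin and has derivative $\frac12\mathrm{Id}$ there. So the coefficient of $z$ in the Taylor series of the first component of $f^n_\omega$ is $2^{-n}$. In other words,
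\[
\int_{\mathbb T^2}\bar z\cdot(z\circ f^n_\omega)\,d\vol=2^{-n}.
\]
The function $z$ is smooth and has zero mean. Taking real and imaginary parts gives $\Cor_n^\beta\ge C^{-1}2^{-n}$.
\end{proof}

\end{document}
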